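\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{Buckling and post-buckling of shells with negative Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clamped shell of negative Gaussian curvature and thickness $h$ has Korn constant of order $h^{4/3}$. We derive from three dimensional nonlinear elasticity, by $\Gamma$-convergence, the shell theories that hold when the strain $\ve$ reaches and passes this threshold. For $\ve=h^{4/3}$ the limit is a new convex post-buckling theory, in which the membrane stress has to satisfy a nonlocal stability condition on every asymptotic line. For $h^{4/3}\ll\ve\ll h$ the condition becomes pointwise: there is no compression across asymptotic lines. This second theory differs both from the linear membrane theory and from the tension field theory. For $h^{4/3}\ll\ve\ll h^{6/5}$ all clamped deformations are admitted. In the other two cases we assume a pointwise bound on the strain, of larger order than $\ve$. We also find the exact asymptotics of the linearized buckling load under an arbitrary smooth membrane prestress.
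\end{abstract}

\section{Introduction}
\label{sec:1}

The geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM1} led to a hierarchy of plate theories \cite{FJM2}, indexed by the order $\ve^2=h^\beta$ of the elastic energy per unit thickness. For shells one has the nonlinear membrane theory at $\beta=0$ \cite{LR}, the bending theory at $\beta=2$ \cite{FJMM}, and several theories for $\beta>2$ \cite{LMP1,LMP2,Yao}. The theories just cited for $\beta\ge2$ are posed on isometries or infinitesimal isometries of the mid-surface. They say little about a shell that has none. Such a shell carries its load by membrane stresses until it buckles, and the natural questions are when this happens and what theory holds afterwards.

Harutyunyan \cite{Har} showed that the scale of the answer is set by the Gaussian curvature $K_G$. For displacements fixed at the edge of the shell, the best constant in Korn's inequality
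\begin{equation}\label{1.1}
K_h\|\nabla\phi\|^2\le\|\sym\nabla\phi\|^2
\end{equation}
is of order $h$ if $K_G>0$ and of order $h^{4/3}$ if $K_G<0$. He proposed two uses for these exponents: to find buckling loads within the theory of Grabovsky and Truskinovsky \cite{GT}, as was done for circular cylinders in \cite{GH}, and to derive shell theories by $\Gamma$-convergence. Chen and Yao have since extended \eqref{1.1} to a class of shells of mixed type \cite{CY2}. They have also proved nonlinear rigidity estimates for clamped hyperbolic shells, under geometric assumptions, and applied them to $\Gamma$-limits \cite{CY1}. Our Lemma~\ref{lem:4.1} is an estimate of that kind. We claim no novelty for it, nor for the fact that strains $\ve\ll h^{4/3}$ lead to the linear membrane theory.

Here we treat the threshold $\ve=h^{4/3}$, that is $\beta=8/3$, and the range $2<\beta<8/3$ beyond it. There the quadratic part of the strain survives in the limit, because the shell forms wrinkles of wavelength $h^{1/3}$ along its asymptotic lines. All the limit theories have the form
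\begin{equation}\label{1.2}
F(v)=\sup_{\sigma\ \mathrm{stable}}\ \int\sigma:e(v)-\frac12\int\cQ^*(\sigma),
\end{equation}
where $e(v)$ is the linear membrane strain and $\frac12\cQ^*$ is the complementary energy density. Only the meaning of ``stable'' depends on $\beta$. \textit{For $\beta>8/3$ every stress is stable. For $\beta=8/3$ a stress is stable if a family of Sturm--Liouville operators, living on the asymptotic lines, is nonnegative. For $2<\beta<8/3$ it is stable if it is not compressive across any asymptotic line.} So \eqref{1.2} resembles Hencky plasticity, with a buckling criterion in the place of the yield criterion. To our knowledge the last two theories are new. A compressed flat membrane relaxes in every direction \cite{Pip,CMM}, whereas a hyperbolic shell in this range relaxes in exactly two. For $\beta=8/3$ and for $\beta\le12/5$ we prove the convergence within a class of deformations with pointwise small strain; see Remark~\ref{rem:3.4}.

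We now comment on the proof and its sources. Along an asymptotic line the normal displacement drops out of the strain, and the quadratic term has a sign. This gives a Korn--Poincar\'e inequality with bounds in anisotropic norms. These bounds show that the two families of wrinkles do not interact to leading order. The lower bound is then obtained by testing with a stable stress and localizing in frequency. The profile of a single wrinkle is that of the formal asymptotics of Tovstik and Smirnov \cite{TS}, and Theorem~\ref{th:3.3} is a rigorous form of such asymptotics. Convex energies for the amplitudes of superposed wrinkles go back to Bella \cite{Bel}, see also \cite{Mar}, and convex duality for wrinkled shells on a substrate to Tobasco \cite{Tob}. Our use of a positive self-stress for coercivity is borrowed from the prestress stability of frameworks \cite{CW}.

\section{Preliminaries}
\label{sec:2}

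Let $\omega\subset\R^2$ be a bounded convex domain containing the origin, and let $r$ be a smooth embedding of a neighbourhood of $\overline\omega$ in $\R^3$. The mid-surface is $S=r(\omega)$. We write $a_i=\p_ir$, $g_{ij}=a_i\cdot a_j$, $g=\det(g_{ij})$, and $n$, $\Gamma_{ij}^k$, $b_{ij}=n\cdot\p_ia_j$ for the unit normal, the Christoffel symbols and the second fundamental form. We assume that $K_G<0$ and that the coordinate lines are the asymptotic lines:
\[
b_{11}=b_{22}=0,\qquad b:=b_{12}\ne0 .
\]
Such coordinates exist locally on every surface of negative curvature. A displacement $v$ of $S$ has the components $u_i=v\cdot a_i$ and $w=v\cdot n$. Its linear strain $e_{ij}(v)=\frac12(a_i\cdot\p_jv+a_j\cdot\p_iv)$ is
\begin{equation}\label{2.1}
\begin{gathered}
e_{11}=\p_1u_1-\Gamma_{11}^ku_k,\qquad e_{22}=\p_2u_2-\Gamma_{22}^ku_k,\\
e_{12}=\tfrac12(\p_1u_2+\p_2u_1)-\Gamma_{12}^ku_k-bw .
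\end{gathered}
\end{equation}

The shell is $\Omega_h=\Theta(\omega\times(-h/2,h/2))$, where $\Theta(x,t)=r(x)+tn(x)$. We put $s=t/h$ and $\ell=h^{1/3}$. A deformation $y\in H^1(\Omega_h;\R^3)$ is \emph{clamped} if it is the identity on the thin face $\Theta(\p\omega\times(-h/2,h/2))$. Its energy and its mean displacement are
\[
I_h(y)=\frac1h\int_{\Omega_h}W(\nabla y),\qquad v[y]=\int_{-1/2}^{1/2}(y\circ\Theta-\Theta)\,ds .
\]
We extend $v[y]$ by zero to $\R^2$. The density $W$ is frame indifferent, is $C^2$ near $SO(3)$, and satisfies $W(I)=0$ and $W\ge c\dist^2(\cdot,SO(3))$. Let $Q_3(G)=D^2W(I)(G,G)$. For symmetric $2\times2$ matrices $e$ and $\sigma$ put
\[
\cQ(e)=\sqrt g\,\min\{Q_3(G):\ a_i\cdot(\sym G)a_j=e_{ij}\},\qquad \cQ^*(\sigma)=\max_e\big(2\sigma:e-\cQ(e)\big).
\]
Both forms are positive definite and depend smoothly on $x$. We write $\cQ(e)=\mathbb Ce:e$. A stress $\sigma=(\sigma^{ij})$ thus includes the factor $\sqrt g$, and integrals over $\omega$ are taken with respect to $dx$.

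The stretching and bending moduli of a wrinkle that runs along the $x_i$-lines are
\[
Y_i=\min\{\cQ(e):e_{ii}=1\},\qquad B_1=\cQ(\diag(0,1)),\qquad B_2=\cQ(\diag(1,0)).
\]
For an isotropic material $Y_1=E\sqrt g/g_{11}^2$ and $B_1=E\sqrt g\,(g^{22})^2/(1-\nu^2)$. The cost of a wrinkle with slope amplitude $A$ and rescaled wave number $k>0$ is
\begin{equation}\label{2.2}
q_i(A,k)=\int\frac{Y_i}{k^4}|D_iA|^2+\frac{k^2}{12}B_i|A|^2,\qquad D_iA=\p_i(2bA)-2b\,\Gamma_{ii}^iA,
\end{equation}
with no sum over $i$. For $\tau\in[0,\infty)$ we call a stress $\sigma\in L^2(\omega)$ \emph{$\tau$-stable} if
\begin{equation}\label{2.3}
\tau q_1(A,k)+\int_\omega\sigma^{22}A^2\ge0,\qquad \tau q_2(A,k)+\int_\omega\sigma^{11}A^2\ge0
\end{equation}
for all $A\in C_c^\infty(\omega)$ and $k>0$. Every stress is called $\infty$-stable. The $\tau$-stable stresses form a closed convex set containing $0$. For $\tau=0$ the condition reads $\sigma^{11},\sigma^{22}\ge0$. Put
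\[
\Lambda(\sigma)=\sup\{\lambda\ge0:\ \lambda\sigma\text{ is $1$-stable}\}.
\]
If $\sigma$ is continuous on $\overline\omega$, then \eqref{2.3} can be tested on each line separately, and minimization in $k$ gives
\begin{equation}\label{2.4}
\Lambda(\sigma)=\frac{3^{1/3}}4\inf\frac{\big(\int_cY_i(D_iA)^2dx_i\big)^{1/3}\big(\int_cB_iA^2dx_i\big)^{2/3}}{-\int_c\sigma^{jj}A^2dx_i},\qquad j=3-i .
\end{equation}
The infimum is over $i=1,2$, the chords $c$ of $\omega$ parallel to the $x_i$-axis, and the functions $A\in C_c^\infty(c)$ for which the denominator is positive.

\begin{lemma}\label{lem:2.1}
Let $\sigma$ be $\tau$-stable in $\omega$, let $\eta>0$ be small, $|z|\le\eta$, and $(1-\eta)\omega'+z\subset\omega$. Then $(1+C\eta)^{-1}\sigma((1-\eta)x+z)$ is $\tau$-stable in $\omega'$.
\end{lemma}

\begin{proof}
An integrating factor and the Poincar\'e inequality on lines give $\|A\|+\|\p_iA\|\le C\|D_iA\|$. So the function defined by $\tilde A((1-\eta)x+z)=A(x)$ satisfies $q_i(\tilde A,k)\le(1+C\eta)q_i(A,k)$, with $C$ independent of $k$. It remains to use $\tilde A$ in \eqref{2.3}.
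\end{proof}

We call $S$ \emph{taut} if it has a positive self-stress, that is, a positive definite $\sigma\in C^\infty(\overline\omega)$ with $\int\sigma:e(v)=0$ for all $v\in C_c^\infty(\omega;\R^3)$. This means that $\sigma^{12}=0$ and
\[
\p_1\sigma^{11}+\Gamma_{11}^1\sigma^{11}+\Gamma_{22}^1\sigma^{22}=0,\qquad
\p_2\sigma^{22}+\Gamma_{11}^2\sigma^{11}+\Gamma_{22}^2\sigma^{22}=0 .
\]
Minimal surfaces are taut, with $\sigma^{ij}=\sqrt g\,g^{ij}$. Doubly ruled surfaces are taut, since for them the system decouples. Small pieces of any hyperbolic surface are taut, as one sees by solving a Goursat problem.

Throughout, $\|\cdot\|$ is the $L^2$ norm. We write $O(\delta)$ for a function of $L^2$ norm at most $C\delta$, and $O_Z(\delta)$ if the norm is that of a space $Z$. The symbol $o(\delta)$ is used likewise. Smooth coefficients are extended to $\R^2$ so that they are constant near infinity and keep their positivity.

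\section{Main results}
\label{sec:3}

We consider energies $I_h\sim\ve^2$, where $\ve=\ve_h\to0$, in three regimes. Each regime comes with a value of $\tau$ and a class of \emph{admissible} deformations. These are clamped, and in some cases they also satisfy
\begin{equation}\label{3.1}
\dist(\nabla y,SO(3))\le s_h\quad\text{a.e. in }\Omega_h .
\end{equation}
\begin{itemize}
\item[(P)] \emph{Pre-buckled:} $\ve\ll h^{4/3}$ and $\tau=\infty$. All clamped deformations are admissible.
\item[(C)] \emph{Critical:} $\ve=h^{4/3}$ and $\tau=1$. We impose \eqref{3.1}, where $s_h$ is any sequence with $\ve\ll s_h\ll h^{13/12}$.
\item[(W)] \emph{Wrinkled:} $h^{4/3}\ll\ve\ll h$ and $\tau=0$. If $\ve\ll h^{6/5}$, all clamped deformations are admissible. Otherwise we impose \eqref{3.1}, where $s_h$ is any sequence with $\ve\ll s_h\ll h$.
\end{itemize}
Let $X$ be the space of those $v\in H^{-2}(\R^2;\R^3)$ that are supported in $\overline\omega$. If $v\in X$ has $u_1,u_2\in L^2$, put
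\begin{equation}\label{3.2}
F_\tau(v)=\sup\Big\{\langle e(v),\sigma\rangle-\frac12\int_\omega\cQ^*(\sigma):\ \sigma\in C^\infty(\R^2)\text{ is $\tau$-stable in }\omega\Big\}.
\end{equation}
Otherwise put $F_\tau(v)=\infty$.

The same functional can be described in terms of wrinkles. A \emph{pattern} $\mathcal P$ consists of two finite lists $(A_{1m},k_{1m})$ and $(A_{2m},k_{2m})$, with $A_{im}\in C_c^\infty(\omega)$ and $k_{im}>0$. It has
\[
\mu(\mathcal P)=\diag\Big(\sum_mA_{2m}^2,\ \sum_mA_{1m}^2\Big),\qquad q(\mathcal P)=\sum_{i,m}q_i(A_{im},k_{im}).
\]
For $v\in C_c^\infty(\omega;\R^3)$ let
\begin{equation}\label{3.3}
E_\tau(v)=\inf_{\mathcal P}\ \frac12\int_\omega\cQ\big(e(v)+\tfrac12\mu(\mathcal P)\big)+\frac\tau2\,q(\mathcal P).
\end{equation}
For $\tau=\infty$ only the empty pattern is allowed, and the last term is omitted. On the rest of $X$ let $E_\tau=\infty$.

\begin{theorem}[The limit theories]\label{th:3.1}
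In each of the regimes {\rm(P), (C)} and {\rm(W)} the following hold.
\begin{itemize}
\item[(i)] If $y_h$ is admissible and $v[y_h]/\ve\to v$ in $X$, then $\liminf\ve^{-2}I_h(y_h)\ge F_\tau(v)$.
\item[(ii)] For every $v\in X$ there are admissible $y_h$ with $v[y_h]/\ve\to v$ in $X$ and $\ve^{-2}I_h(y_h)\to F_\tau(v)$.
\item[(iii)] $F_\tau$ is the lower semicontinuous envelope of $E_\tau$ in $X$.
\end{itemize}
\end{theorem}

Next we apply a dead load $\ve f$ with $f\in C^\infty(\R^2;\R^3)$, and put $J_h(y)=I_h(y)-\ve\int f\cdot v[y]$. A stress \emph{balances} $f$ if $\int\sigma:e(v)=\int f\cdot v$ for all $v\in C_c^\infty(\omega;\R^3)$.

\begin{theorem}[Post-buckling]\label{th:3.2}
Let $S$ be taut. Among the $\tau$-stable stresses that balance $f$ there is a unique one, $\sigma_\tau$, with least $\int_\omega\cQ^*$. In each regime, with the infimum taken over admissible deformations,
\[
\lim_{h\to0}\ve^{-2}\inf J_h=\min_{v\in X}\big(F_\tau(v)-\langle v,f\rangle\big)=-\frac12\int_\omega\cQ^*(\sigma_\tau).
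\]
If $y_h$ is admissible and $J_h(y_h)\le\inf J_h+o(\ve^2)$, then a subsequence of $v[y_h]/\ve$ converges in $X$ to a minimizer of the limit problem.
\end{theorem}

The stress $\sigma_\infty$ is that of the linear membrane theory. Under the load $\lambda h^{4/3}f$ this theory therefore gives the correct limiting energy exactly when $\lambda\le\Lambda(\sigma_\infty)$. For larger $\lambda$ the energy is strictly lower. A taut shell does not collapse at this point: it carries the load by a redistributed stress, which is still unique.

Our last result concerns the linearized buckling load of \cite{GT,GH}. Let $\sigma$ be smooth, and let $\Sigma_h$ be prestresses with $\Sigma_h\circ\Theta\to g^{-1/2}\sigma^{ij}a_i\otimes a_j$ uniformly. Put
\[
\lambda(h)=\inf_\phi\ \frac{\int_{\Omega_h}Q_3(\nabla\phi)}{-\int_{\Omega_h}\Sigma_h:\nabla\phi^T\nabla\phi},
\]
where $\phi\in H^1(\Omega_h;\R^3)$ vanishes on the thin face and makes the denominator positive.

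\begin{theorem}[The buckling load]\label{th:3.3}
We have $h^{-4/3}\lambda(h)\to\Lambda(\sigma)$, with $\Lambda(\sigma)$ given by \eqref{2.4}. The limit is positive. It is finite if and only if $\sigma^{11}$ or $\sigma^{22}$ is negative somewhere in $\omega$.
\end{theorem}

\begin{remark}\label{rem:3.4}
{\rm The bound \eqref{3.1} is in the spirit of \cite{GT}, where buckling is the loss of minimality with respect to variations that are small in the Lipschitz norm. The limits do not depend on $s_h$. We do not determine the $\Gamma$-limit without \eqref{3.1} for $\ve=h^{4/3}$, or for $\ve$ of order $h^{6/5}$ and above, and we do not assert that it is the same. For $\ve=h^{4/3}$ our proofs place the unrestricted lower and upper $\Gamma$-limits between $F_0$ and $F_1$.}
\end{remark}

\section{The nonlinear Korn--Poincar\'e inequality}
\label{sec:4}

Let $y$ be clamped with $I_h(y)\le C\ve^2$, and let $v=v[y]$. Extend $y$ by the identity beyond the thin face. We use the standard approximation by rotations, obtained by applying the estimate of \cite{FJM1} on cells of size $h$; see \cite[Theorem 6]{FJM2} and \cite[Lemma 8.1]{LMP1}. It gives a field $R:\R^2\to SO(3)$, equal to $I$ outside the $Ch$-neighbourhood $\omega_h$ of $\omega$, with the following properties.
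\begin{itemize}
\item On each cell, the mean of $|\nabla y-R|^2$ is at most $C$ times the mean of $\dist^2(\nabla y,SO(3))$ over the nearby cells.
\item If $\ve\ll h$, then $R$ can be chosen Lipschitz, with $h^2|\nabla R|^2$ bounded on each cell by the same quantity.
\end{itemize}
Hence $G=(R^T\nabla y-I)/\ve$, as a function of $(x,s)$, is bounded in $L^2$ and vanishes for $x\notin\omega_h$. Put
\[
p_i=(R-I)a_i,\qquad N_{ij}=\tfrac12\,p_i\cdot p_j .
\]
Then $|R-I|\le C|p|$. We average the identity $\p_i(y\circ\Theta)=R(I+\ve G)(a_i+hs\,\p_in)$ in $s$, and use $Ra_i\cdot Ra_j=g_{ij}$. This gives
\begin{equation}\label{4.1}
\p_iv=p_i+O(\ve),\qquad e(v)+N=\gamma=O(\ve),
\end{equation}
where $\gamma_{ij}$ is the symmetric part of $\ve\,a_j\cdot R(\int G\,ds)a_i+O(h\ve)$. We need the anisotropic norms
\[
\|f\|_{(1)}^2=\int\Big(\int|f|\,dx_1\Big)^2dx_2,\qquad \|f\|_{(2)}^2=\int\Big(\int|f|\,dx_2\Big)^2dx_1 .
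\]
The one dimensional inequality $\|\psi\|_\infty^2\le\|\psi\|\,\|\psi'\|$ gives
\begin{equation}\label{4.2}
\int|f\psi|\le\|f\|_{(i)}\|\psi\|^{1/2}\|\p_i\psi\|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:4.1}
Assume either that $S$ is taut or that $\|v\|_{H^{-2}}\le C\ve$. Then, with no smallness of $\ve$ required,
\begin{gather}
\|N\|_{L^1}+\|u\|+\|v\|_{H^{-1}}+\sum_{i=1}^2\big(\|N_{ii}\|_{(i)}+\|\p_iu_i\|_{(i)}\big)\le C\ve,\label{4.3}\\
\int|N||\psi|\le C\ve\|\psi\|^{1/2}\|\nabla\psi\|^{1/2}\qquad\text{for all }\psi\in H^1(\R^2).\label{4.4}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the second equation in \eqref{4.1} by the positive self-stress in the first case, and by the identity matrix in the second, and integrate. The term with $e(v)$ is zero in the first case and at most $C\|v\|_{H^{-2}}$ in the second. Since $N$ is positive semidefinite, $\|N\|_{L^1}\le C\ve$.

By \eqref{2.1},
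\begin{equation}\label{4.5}
\p_iu_i=\Gamma_{ii}^ku_k+\gamma_{ii}-N_{ii},\qquad i=1,2 .
\end{equation}
With the weight $\varrho=e^{-K(x_1+x_2)}$ we have $K\int|u_i|\varrho=\int\varrho\,\p_i|u_i|$. For $K$ large, \eqref{4.5} therefore gives $\|u\|_{L^1}\le C\ve$, and then $\|\p_iu_i\|_{L^1}\le C\ve$. In particular
\[
\sup_{x_2}\int|u_2|\,dx_1\le\|\p_2u_2\|_{L^1}\le C\ve .
\]
Let $m>0$ solve $\p_1m=-\Gamma_{11}^1m$. Then $\p_1(mu_1)=m(\Gamma_{11}^2u_2+\gamma_{11}-N_{11})$. The left side has integral zero on almost every $x_1$-line, and $N_{11}\ge0$. Hence on these lines
\[
\int N_{11}\,dx_1+\int|\p_1(mu_1)|\,dx_1\le C\ve+C\int|\gamma_{11}|\,dx_1 .
\]
This bounds $\|N_{11}\|_{(1)}$ and $\|u_1\|$ by $C\ve$. The same holds with the indices exchanged, and then \eqref{4.5} bounds $\|\p_iu_i\|_{(i)}$. Inequality \eqref{4.4} follows from \eqref{4.2} and $2|N_{12}|\le N_{11}+N_{22}$. Finally,
\begin{equation}\label{4.6}
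2bw=\p_1u_2+\p_2u_1+2N_{12}+O(\ve),
\end{equation}
so \eqref{4.4} gives $\|w\|_{H^{-1}}\le C\ve$.
\end{proof}

Write $\inc N=\p_2^2N_{11}+\p_1^2N_{22}-2\p_1\p_2N_{12}$.

\begin{lemma}\label{lem:4.2}
Assume in addition that $\ve\ll h$. Then
\begin{gather}
\|p\|_{H^1}\le C\ve/h,\qquad \|p\|\le C\min(\ve^{1/2},\ve h^{-2/3}),\qquad\|v\|\le C\ve^{3/4},\label{4.7}\\
\p_iw=n\cdot p_i+O(\ve),\qquad 2N_{ij}=\p_iw\,\p_jw+o_{L^1}(\ve),\label{4.8}\\
\p_1\p_2v=-\frac n{2b}\inc N+O(\ve^{1/2})+O_{H^{-2}}(\ve).\label{4.9}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $\|\nabla R\|\le C\ve/h$. By \eqref{4.1} and \eqref{4.3} we have $\|p\|^2\le C\ve$, $\|p\|_{H^{-2}}\le C\ve$ and $\|v\|_{H^1}\le C\ve^{1/2}$. Interpolation gives the rest of \eqref{4.7}.

Since $\p_in$ is tangential, $\p_iw=n\cdot\p_iv+O(\|u\|)$, which is the first relation in \eqref{4.8}. The tangential components
\[
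a_j\cdot p_i=\p_iu_j-\Gamma_{ij}^ku_k-b_{ij}w+O(\ve)
\]
are $O_{H^{-1}}(\ve)$ and $O_{H^1}(\ve/h)$. So they are $O(\ve h^{-1/2})=o(\ve^{1/2})$, which gives the second relation.

By \eqref{4.5} and \eqref{4.6}, $\p_1\p_2(2bw)=-\inc N+O_{H^{-2}}(\ve)$. Now \eqref{4.9} follows from $v=\frac n{2b}(2bw)+O(\ve)$ and the Leibniz rule.
\end{proof}

\section{Ansatz-free lower bounds}
\label{sec:5}

In this section $y=y_h$ is admissible, $I_h(y)\le C\ve^2$ and $\|v\|_{H^{-2}}\le C\ve$. Let $G^\flat$ be equal to $G$ where $|G|\le\ve^{-1/2}$, and to zero elsewhere. Then $G-G^\flat=O_{L^1}(\ve^{1/2})$. Define the two moments
\[
G^0_{ij}=\int a_i\cdot(\sym G^\flat)a_j\,ds,\qquad G^1_{ij}=12\int s\,a_i\cdot(\sym G^\flat)a_j\,ds .
\]
They are bounded in $L^2$ and supported in $\overline{\omega_h}$.

\begin{lemma}\label{lem:5.1}
We have
\begin{gather}
\ve^{-2}I_h(y)\ge\frac12\int\cQ(G^0)+\frac1{24}\int\cQ(G^1)-o(1),\label{5.1}\\
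G^0=\ve^{-1}(e(v)+N)+O_{L^1}(\ve^{1/2}+h).\label{5.2}
\end{gather}
In the regime {\rm(C)}, moreover,
\begin{equation}\label{5.3}
G^1=-\ell^{-1}\nabla^2w+\nabla O_{L^1}(\ell^3)+O_{L^1}(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Since $W(\nabla y)=W(I+\ve G)$, Taylor's formula and the orthogonality of $1$ and $s$ give \eqref{5.1}. Relation \eqref{5.2} follows from the formula for $\gamma$ and from $\|R-I\|\le C\ve^{1/2}$.

Put $d=\frac{12}h\int s\,(y\circ\Theta)\,ds$. Integration by parts in $s$ gives
\[
d=\int\tfrac32(1-4s^2)\,\p_t(y\circ\Theta)\,ds=Rn+O(\ve).
\]
The identity $Ra_j\cdot Rn=0$ and \eqref{4.8} then give
\[
a_j\cdot(d-n)=-n\cdot p_j-p_j\cdot(R-I)n+O(\ve)=-\p_jw+O_{L^1}(\ve).
\]
On the other hand, $\p_id=R\,\p_in+\frac{12\ve}hR(\int sG\,ds)a_i+O(\ve)$. So the symmetric part of $\p_i(a_j\cdot(d-n))$ equals
\[
\frac\ve h\big(G^1_{ij}+O_{L^1}(\ve^{1/2})\big)+O(\ve^{1/2}).
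\]
Comparing the two expressions, with $\ve=\ell^4$ and $h=\ell^3$, we obtain \eqref{5.3}.
\end{proof}

The next lemma shows that the shear component $\sigma^{12}$ does no work on the wrinkles.

\begin{lemma}\label{lem:5.2}
In the regimes {\rm(C)} and {\rm(W)} we have $\int\zeta N_{12}=o(\ve)$ for every smooth function $\zeta$.
\end{lemma}

\begin{proof}
Let $v^\rho$ be the mollification of $v$ at a scale $\rho\ge h$, and let $\psi=\zeta v^\rho$. By \eqref{4.1} and \eqref{4.7},
\[
\|p_2-\p_2v^\rho\|\le C\rho\ve/h,\qquad\|\psi\|_{H^2}\le C\ve/h,\qquad\|\psi\|_{H^3}\le C\ve/(h\rho).
\]
We integrate by parts and use $\|v\|\,\|\nabla v\|=o(\ve)$. This gives
\[
\Big|\int\zeta\,p_1\cdot p_2\Big|\le|\langle\p_1\p_2v,\psi\rangle|+C\rho\ve^{3/2}/h+o(\ve).
\]
The two error terms in \eqref{4.9} contribute at most $C(\ve^{5/4}+\ve^2/h)=o(\ve)$. It remains to estimate
\[
T=\int|N|\,\big|\nabla^2(\psi\cdot n/2b)\big| .
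\]
If $\ve\ll h^{6/5}$, take $\rho=\ve^{1/3}$. By \eqref{4.4}, $T\le C\ve^2h^{-1}\rho^{-1/2}$. Both this quantity and $\rho\ve^{3/2}/h$ are of order $\ve\cdot\ve^{5/6}/h=o(\ve)$.

Otherwise \eqref{3.1} holds with $s_h\ll h$, and we take $\rho=h$. Then $|\nabla p|\le Cs_h/h$, and the mean of $|\nabla v-p|$ on each cell is at most $Cs_h$. Hence $\|v^\rho\|_{C^2}\le Cs_h/h$, and $T\le C\ve s_h/h=o(\ve)$.
\end{proof}

For the next two lemmas we are in the regime (C), so that $\ve=\ell^4$. Fix a large $L$ and a small $\theta$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ for $1/L\le|k|\le L$, and supported in $1/(2L)\le|k|\le2L$. Let $\varphi$ be an even mollifier supported in $(-1,1)$. Define $P_1$ and $P_2$ as the Fourier multipliers with the symbols
\[
\pi_1(\xi)=\chi(\ell\xi_2)\,\hat\varphi(\theta\xi_1),\qquad\pi_2(\xi)=\chi(\ell\xi_1)\,\hat\varphi(\theta\xi_2).
\]
Thus $P_1$ selects the wrinkles that run along the $x_1$-lines. With constants depending on $L$ and $\theta$,
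\begin{equation}\label{5.4}
\|P_1f\|\le C\|f\|_{(1)},\qquad\|P_1f\|+\ell\|P_1\nabla f\|\le C\ell^{-1/2}\|f\|_{L^1}.
\end{equation}
We also use the following elementary fact. The commutator of a multiplier $m$ with a smooth coefficient $a$ has norm at most $C\operatorname{Lip}(m)\|\widehat{\nabla a}\|_{L^1}$ on $L^2$. For $P_1$ this is $O(\theta)+o(1)$.

\begin{lemma}\label{lem:5.3}
In the regime {\rm(C)} we have $\|P_iN_{ii}\|=o(\ve)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Take $i=1$. By \eqref{3.1}, $\|p\|_{W^{1,\infty}}\le C\delta$, where $\delta=s_h/h=o(\ell^{1/4})$. Put $c=\p_1p_2-\p_2p_1$. A direct calculation gives
\[
\inc N=\p_1p_2\cdot\p_2p_1-\p_1p_1\cdot\p_2p_2+\p_1(p_2\cdot c)-\p_2(p_1\cdot c).
\]
By \eqref{4.1} we have $c=O_{H^{-1}}(\ve)$, and $\|\nabla p\|\le C\ell$ by \eqref{4.7}. Hence $\inc N=O(\delta\ell)+O_{H^{-2}}(\ell^4)$. Now \eqref{4.9} and \eqref{4.1} give
\begin{equation}\label{5.5}
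\p_2p_1=O(\delta\ell+\ell^2)+O_{H^{-2}}(\ell^4).
\end{equation}

Split $p_1=p^{\rm lo}+p^{\rm hi}$, where $p^{\rm lo}$ is obtained with a smooth cut-off in $\ell\xi_2$ that equals $1$ near $0$ and is supported in $|\ell\xi_2|\le1/(5L)$. On the spectrum of $p^{\rm hi}$ we have $|\xi_2|^{-1}\le C\ell$. We use \eqref{5.5} for $|\xi|\le\ell^{-4/3}$, and $\|\nabla p\|\le C\ell$ for the other frequencies. This gives
\[
\|p^{\rm hi}\|\le C\ell\,(\delta\ell+\ell^2+\ell^{4-8/3})+C\ell^{7/3}=o(\ell^{9/4}).
\]
The field $p^{\rm lo}$ is the convolution of $p_1$ in $x_2$ with a kernel that is bounded in $L^1$ and has $L^2$ norm $C\ell^{-1/2}$. By the Schwarz inequality and \eqref{4.3},
\[
\sup_{x_2}\int|p^{\rm lo}|^2dx_1\le C\ell^{-1/2}\|N_{11}\|_{(1)}\le C\ell^{7/2}.
\]
Finally, $P_1|p^{\rm lo}|^2=0$ by the choice of the supports. So \eqref{5.4} yields
\[
\|P_1N_{11}\|\le C\|p^{\rm lo}\cdot p^{\rm hi}\|_{(1)}+C\ell^{-1/2}\|p^{\rm hi}\|^2\le C\ell^{7/4}o(\ell^{9/4})+o(\ell^4)=o(\ve).\qedhere
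\]
\end{proof}

The following inequality is the core of the proof.

\begin{lemma}\label{lem:5.4}
In the regime {\rm(C)}, let $\sigma$ be smooth and $1$-stable in $\omega$, and let $\Xi_h$ converge strongly in $L^2(\R^2)$. Then
\begin{equation}\label{5.6}
\liminf_{h\to0}\int\cQ(G^0-\Xi_h)+\frac1{12}\cQ(G^1)+\frac2\ve\,\sigma:N\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:2.1} and the bound on $\|N\|_{L^1}$, we may assume that $\sigma$ is $1$-stable in a neighbourhood $\omega'$ of $\overline\omega$. Below, $o(1)$ refers to $h\to0$ with $L$ and $\theta$ fixed, and $C_L$ does not depend on $\theta$. Put
\[
U=u/\ve,\qquad V=P_1U_1,\qquad Z=\ell^{-2}\p_2(2bw).
\]
By \eqref{4.3}, $U$ is bounded in $L^2$ and $\|\p_iU_i\|_{(i)}\le C$. The latter bound implies
\begin{equation}\label{5.7}
\|U_i(\cdot+te_i)-U_i\|\le C|t|^{1/2}.
\end{equation}

\textbf{Step 1: The slope.} By \eqref{4.6},
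\[
Z-\ell^2\p_2^2U_1=\ell^2\p_1(\p_2U_2)+\ell^2\p_2\big(2N_{12}/\ve+O(1)\big).
\]
By \eqref{4.2} and \eqref{4.4}, each of the two brackets pairs with a test function $\psi$ to give at most $C\|\psi\|^{1/2}\|\psi\|_{H^1}^{1/2}$. So for every multiplier with $|m(\xi)|\le C(1+|\ell\xi|)^{-2}$ we have
\begin{equation}\label{5.8}
\|m(D)(Z-\ell^2\p_2^2U_1)\|\le C\ell^2\ell^{-3/2}=o(1).
\end{equation}
In particular $P_1Z=\ell^2\p_2^2V+o(1)$.

Next we estimate $Z-P_1Z$. By \eqref{4.7} and \eqref{4.8}, $Z=2b\,\ell^{-2}n\cdot p_2+o(1)$, and the main term is $O_{H^1}(1/\ell)$. So the frequencies $|\ell\xi|>L$ contribute at most $C/L+o(1)$. For $|\ell\xi|\le L$ we replace $Z$ by $\ell^2\p_2^2U_1$, using \eqref{5.8}, and we write $1-\pi_1=(1-\chi)+\chi(1-\hat\varphi)$. The first term contributes $CL^{-2}$. The second contributes $CL^2\theta^{1/2}$, by \eqref{5.7}. Since $\ell^{-2}\p_2w=Z/2b+o(1)$, we get
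\begin{equation}\label{5.9}
\ell^{-2}\p_2w=\frac{\ell^2\p_2^2V}{2b}+O\big(L^{-1}+C_L\theta^{1/2}\big)+o(1).
\end{equation}

\textbf{Step 2: Stretching and bending.} The kernel of $\chi(\ell\xi_2)$ has mean zero, so \eqref{5.7} gives $P_1(\Gamma_{11}^2U_2)=o(1)$. Also $P_1\Xi_h=o(1)$, because $\pi_1\to0$ pointwise. From \eqref{5.2}, \eqref{5.4} and Lemma~\ref{lem:5.3} we obtain
\begin{equation}\label{5.10}
P_1(G^0-\Xi_h)_{11}=(\p_1-\Gamma_{11}^1)V+O(\theta)+o(1).
\end{equation}
By \eqref{5.3} and \eqref{5.4}, $P_1G^1=-\ell^{-1}P_1\nabla^2w+o(1)$. The entries that contain $\p_1$ are $O(\ell/\theta)$, since $\|\nabla w\|\le C\ell^2$. In the remaining entry we commute $1/2b$ with $\ell\p_2P_1$ and use \eqref{5.8}. This gives
\begin{equation}\label{5.11}
P_1G^1=-\frac{\ell^3\p_2^3V}{2b}\diag(0,1)+O(C_L\theta)+o(1).
\end{equation}

We have $\pi_1^2+\pi_2^2\le1+o(1)$ uniformly. Write $\cQ(e)=|\mathbb C^{1/2}e|^2$ and commute $\mathbb C^{1/2}$ with $P_i$. For $H$ bounded in $L^2$ we get
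\[
\int\cQ(H)\ge\int\cQ(P_1H)+\int\cQ(P_2H)-C\theta-o(1).
\]
We apply this to $G^0-\Xi_h$ and to $G^1$. For the last term in \eqref{5.6} we use Lemma~\ref{lem:5.2} and \eqref{4.8}. By \eqref{5.9}--\eqref{5.11}, the integral in \eqref{5.6} is then at least
\begin{equation}\label{5.12}
\mathcal F(V)+\mathcal F'-CL^{-1}-C_L\theta^{1/2}-o(1),
\end{equation}
where
\[
\mathcal F(V)=\int Y_1|(\p_1-\Gamma_{11}^1)V|^2+\frac{B_1}{12}\Big|\frac{\ell^3\p_2^3V}{2b}\Big|^2+\sigma^{22}\Big|\frac{\ell^2\p_2^2V}{2b}\Big|^2
\]
and $\mathcal F'$ is the same expression with the indices exchanged.

\textbf{Step 3: Localization in frequency.} Given a small $\eta>0$, choose finitely many smooth real functions $\chi_j$ with $\sum\chi_j^2=1$ on the support of $\chi$. Let each be supported within distance $\eta$ of a point $k_j$ with $1/(2L)\le|k_j|\le2L$. Let $V_j$ be the result of applying the multiplier $\chi_j(\ell\xi_2)$ to $V$.

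For fixed $\theta$ the functions $V$ and $\p_1V$ are bounded in $L^2$. The new multipliers commute with the coefficients up to $o(1)$, so $\mathcal F(V)=\sum\mathcal F(V_j)+o(1)$. On $V_j$ we may replace $\ell\p_2$ by $\sqrt{-1}\,k_j$. The total error is at most $C_L\eta\sum\|V_j\|^2\le C_L\eta$.

Let $\theta$ be so small that there is $\zeta\in C_c^\infty(\omega')$ equal to $1$ on the $\theta$-neighbourhood of $\omega$. The mollification of $U_1$ in $x_1$ is supported in that neighbourhood. Commuting $\zeta$ with the multipliers in $\xi_2$, we find that $(1-\zeta)V_j$ and its $x_1$-derivative are $o(1)$. With $A_j=k_j^2\zeta V_j/2b$ we arrive at
\[
\mathcal F(V)\ge\sum_j\Big(q_1(A_j,|k_j|)+\int\sigma^{22}|A_j|^2\Big)-C_L\eta-o(1).
\]
Every term of the sum is nonnegative, by \eqref{2.3} for the real and imaginary parts of $A_j$. Hence $\liminf\mathcal F(V)\ge0$, and the same holds for $\mathcal F'$. We finish by letting $\theta\to0$ and then $L\to\infty$ in \eqref{5.12}.
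\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.1}\,(i)]
Passing to a subsequence, we may assume that $I_h(y_h)\le C\ve^2$. Write $v_h=v[y_h]$. By Lemma~\ref{lem:4.1} the tangential components of the limit $v$ are in $L^2$. Let $\sigma$ be smooth and $\tau$-stable, and let $\Xi_h=1_{\omega_h}\mathbb C^{-1}\sigma$. We complete the square in \eqref{5.1} and use \eqref{5.2}:
\begin{align*}
\ve^{-2}I_h(y_h)\ge{}&\ve^{-1}\langle e(v_h),\sigma\rangle-\frac12\int_{\omega_h}\cQ^*(\sigma)\\
&+\frac12\int\Big(\cQ(G^0-\Xi_h)+\frac1{12}\cQ(G^1)+\frac2\ve\,\sigma:N\Big)-o(1).
\end{align*}
The first line tends to $\langle e(v),\sigma\rangle-\frac12\int_\omega\cQ^*(\sigma)$. The last integral has nonnegative lower limit in each regime:
\begin{itemize}
\item in (P), because $\|N\|_{L^1}\le C\ve^2h^{-4/3}=o(\ve)$ by \eqref{4.7};
\item in (C), by Lemma~\ref{lem:5.4};
\item in (W), by Lemma~\ref{lem:5.2}, since $N_{ii}\ge0$ and $\sigma^{ii}\ge-Ch$ on $\omega_h$.
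\end{itemize}
It remains to take the supremum over $\sigma$.
\end{proof}

\section{The Ans\"atze}
\label{sec:6}

\begin{lemma}\label{lem:6.1}
Let $v\in C_c^\infty(\omega;\R^3)$, and let $\mathcal P$ be a pattern with distinct wave numbers, empty in the regime {\rm(P)}. There are clamped $y_h$ such that $\dist(\nabla y_h,SO(3))\le C\ve$, $v[y_h]/\ve\to v$ in $X$, and $\ve^{-2}I_h(y_h)$ tends to the expression minimized in \eqref{3.3}.
\end{lemma}

\begin{proof}
All error terms in this proof are uniform. We call an \emph{oscillation} a finite sum of terms $c(x)\cos(k\cdot x/\ell+\alpha)$, with $k\ne0$ and $c\in C_c^\infty(\omega)$. It is an \emph{$i$-oscillation} if every $k$ is parallel to the $x_i$-axis.

\textbf{Step 1: Correctors.} Let $\zeta_{ii}$ be an $i$-oscillation for $i=1,2$, and let $\zeta_{12}$ be any oscillation. Define a displacement $z$ as follows. Its component $z\cdot a_i$ is $\ell$ times the primitive of $\zeta_{ii}$ in the fast variable, and $z\cdot n=-\zeta_{12}/b$. By \eqref{2.1},
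\begin{equation}\label{6.1}
e(z)=\zeta+O(\ell),\qquad|\nabla^jz|\le C\ell^{-j},\qquad z\to0\ \text{ in }X .
\end{equation}

\textbf{Step 2: The mid-surface.} In the regime (P) take $v_h=\ve v$, $\Xi^0=e(v)$ and $\Xi^1=0$, and go to Step 3. In the other regimes let $j=3-i$ and $c_{im}=\sqrt2\cos(k_{im}x_j/\ell)$, and put
\[
\hat u_i=2b\sum_m\frac{A_{im}}{k_{im}^2}\,c_{im},\qquad
\varrho_i=\sum_m\frac{D_iA_{im}}{k_{im}^2}\,c_{im},\qquad
\vartheta_j=-\sum_mA_{im}c_{im}.
\]
Let $\hat v$ have the tangential components $\hat u_i$, and define its normal component by $e_{12}(\hat v)=0$. Then $\hat v\to0$ in $X$, the difference $e_{ii}(\hat v)-\varrho_i$ is an $i$-oscillation, and
\[
\ell^2\p_i\hat v=\vartheta_in+O(\ell),\qquad\ell^3\,n\cdot\nabla^2\hat v=\ell\diag(\p_1\vartheta_1,\p_2\vartheta_2)+O(\ell).
\]
Since the wave numbers are distinct, $\vartheta_i^2-\mu_{ii}(\mathcal P)$ is an $i$-oscillation. The product $\vartheta_1\vartheta_2$ is an oscillation.

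Let $T_i(x)$ be the matrix that attains the minimum defining $Y_i$. Put
\[
\Xi^0=e(v)+\tfrac12\mu(\mathcal P)+\sqrt\tau\,(\varrho_1T_1+\varrho_2T_2),\qquad
\Xi^1=\sqrt\tau\,\ell\diag(\p_1\vartheta_1,\p_2\vartheta_2).
\]
By the above, the field $\zeta=\Xi^0-e(v)-\sqrt\tau\,e(\hat v)-\frac12\vartheta\otimes\vartheta$ is of the form required in Step 1. Let $z$ be its corrector, and set
\[
v_h=\ve v+\ve^{1/2}\ell^2\hat v+\ve z .
\]
We have $\ell^2\ve^{-1/2}\to\sqrt\tau$ and $\ve/\ell\ll\ve^{1/2}$. Hence $v_h/\ve\to v$ in $X$, $\p_iv_h=\ve^{1/2}(\vartheta_in+o(1))$, $|\nabla^2v_h|\le C\ve^{1/2}/\ell\to0$, and
\begin{equation}\label{6.2}
e(v_h)+\tfrac12\nabla v_h^T\nabla v_h=\ve\,\Xi^0+o(\ve),\qquad h\,n\cdot\nabla^2v_h=\ve\,\Xi^1+o(\ve).
\end{equation}

\textbf{Step 3: The shell.} Let $\tilde n$ be the unit normal of the surface $r+v_h$, and define
\[
y_h\circ\Theta=r+v_h+t\tilde n+\ve t\,\big(d^0+\tfrac s2d^1\big).
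\]
Here $d^0$ and $d^1$ will be linear in $\Xi^0$ and $\Xi^1$, with smooth coefficients. So they are bounded, have compact support in $\omega$, and have gradients of order at most $1/\ell$.

The second fundamental form of $r+v_h$ is $b_{ij}+n\cdot\p_i\p_jv_h+O(|\nabla v_h|)$. In all regimes $h|\nabla v_h|+h^2|\nabla^2v_h|=o(\ve)$. So by \eqref{6.2} the Green strain $E=\frac12(\nabla y_h^T\nabla y_h-I)$ satisfies
\begin{gather*}
a_i\cdot Ea_j=\ve(\Xi^0-s\,\Xi^1)_{ij}+o(\ve),\\
2a_i\cdot En=\ve\,a_i\cdot(d^0+sd^1)+o(\ve),\qquad n\cdot En=\ve\,n\cdot(d^0+sd^1)+o(\ve).
\end{gather*}
We choose $d^0$ and $d^1$ so that the minimum in the definition of $\cQ$ is attained for every $s$. Since $\nabla y_h\to I$ uniformly, we have $\dist(\nabla y_h,SO(3))\le C\ve$ and
\[
\ve^{-2}I_h(y_h)=\frac12\int\cQ(\Xi^0)+\frac1{24}\int\cQ(\Xi^1)+o(1).
\]
Averaging the oscillations gives the stated limit, by \eqref{2.2}. Finally, $v[y_h]=v_h+O(h\ve)$.
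\end{proof}

It remains to match \eqref{3.3} with \eqref{3.2}.

\begin{lemma}\label{lem:6.2}
Let $e_0\in L^2(\omega)$, and let $\mathcal C\ni(0,0)$ be a convex cone of pairs $(e,c)\in L^2(\omega)\times\R$. Suppose that $m=\inf_{\mathcal C}\big(\frac12\int\cQ(e_0+e)+c\big)$ is finite. Then there is $\sigma\in L^2(\omega)$ such that
\[
\int\sigma:e+c\ge0\ \text{ on }\mathcal C,\qquad m=\int\sigma:e_0-\frac12\int\cQ^*(\sigma).
\]
If $c\ge0$ on $\mathcal C$, then also $m\ge\frac12\int\cQ^*(\sigma)$.
\end{lemma}

\begin{proof}
By the parallelogram law a minimizing sequence converges to a minimizer $(\bar e,\bar c)$ in the closure of $\mathcal C$. Put $\sigma=\mathbb C(e_0+\bar e)$, so that $m=\frac12\int\cQ^*(\sigma)+\bar c$. Adding a small element of $\mathcal C$ to the minimizer gives the first assertion. Rescaling the minimizer gives $\bar c=-\int\sigma:\bar e$, and hence the second.
\end{proof}

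\begin{lemma}\label{lem:6.3}
If $F_\tau(v)<\infty$, there are $v_\eta\in C_c^\infty(\omega;\R^3)$ with $v_\eta\to v$ in $X$ and $\limsup_{\eta\to0}E_\tau(v_\eta)\le F_\tau(v)$.
\end{lemma}

\begin{proof}
Let $Mf$ be the mollification of $f(\cdot/(1-\eta))$ at the scale $\eta^2$. Since $\omega$ is convex, for small $\eta$ the operator $M$ maps distributions supported in $\overline\omega$ into $C_c^\infty(\omega)$. Define $v_\eta$ by $u_\eta=(1-\eta)Mu$ and $bw_\eta=M(bw)$. Then $v_\eta\to v$ in $X$. Since $u\in L^2$,
\begin{equation}\label{6.3}
e_{ij}(v_\eta)-Me_{ij}(v)=M(\Gamma_{ij}^ku_k)-\Gamma_{ij}^k(u_\eta)_k\to0\quad\text{in }L^2 .
\end{equation}

The pairs $(\frac12\mu(\mathcal P),\frac\tau2q(\mathcal P))$ form a convex cone, because patterns can be joined and their amplitudes rescaled. Lemma~\ref{lem:6.2} gives a $\tau$-stable $\sigma_\eta$ with
\[
E_\tau(v_\eta)=\int\sigma_\eta:e(v_\eta)-\frac12\int\cQ^*(\sigma_\eta),\qquad\|\sigma_\eta\|^2\le CE_\tau(v_\eta).
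\]
The field $\tilde\sigma=(1+C\eta)^{-1}M^*\sigma_\eta$ is smooth. It is $\tau$-stable, by Lemma~\ref{lem:2.1} and convexity. By Jensen's inequality, $\int_\omega\cQ^*(\tilde\sigma)\le(1+C\eta)\int_\omega\cQ^*(\sigma_\eta)$. Using $\tilde\sigma$ in \eqref{3.2}, we get
\[
\int\sigma_\eta:Me(v)=(1+C\eta)\langle e(v),\tilde\sigma\rangle\le(1+C\eta)F_\tau(v)+\frac{(1+C\eta)^2}2\int\cQ^*(\sigma_\eta).
\]
Together with \eqref{6.3} this gives $E_\tau(v_\eta)\le F_\tau(v)+o(1)(1+\|\sigma_\eta\|^2)$. The term with $\|\sigma_\eta\|^2$ is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.1}\,(ii) and (iii)]
The wave numbers in \eqref{3.3} may be taken distinct, by continuity. The deformations of Lemma~\ref{lem:6.1} are admissible for small $h$, since $\ve\ll s_h$. So the upper $\Gamma$-limit is at most $E_\tau$. It is lower semicontinuous on the metric space $X$, so it is at most the envelope of $E_\tau$. This envelope is at most $F_\tau$, by Lemma~\ref{lem:6.3}. By (i), $F_\tau$ is at most the lower $\Gamma$-limit. Hence all four functionals coincide.
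\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.2}]
Lemma~\ref{lem:4.1}, applied with $I_h(y)^{1/2}$ in the place of $\ve$, gives $\|v[y]\|_{H^{-1}}\le CI_h(y)^{1/2}$ for every clamped $y$. Hence $J_h\ge-C\ve^2$. Moreover, almost minimizers satisfy $I_h(y_h)\le C\ve^2$ and $\|v[y_h]\|_{H^{-1}}\le C\ve$, so $v[y_h]/\ve$ is precompact in $X$. The convergence of the minima and of the almost minimizers now follows from Theorem~\ref{th:3.1}.

By part (iii) of that theorem, the limiting minimum $m$ equals the infimum of $\frac12\int\cQ(e)+c$ over the cone of pairs
\[
(e,c)=\Big(e(v)+\tfrac12\mu(\mathcal P),\ \tfrac\tau2q(\mathcal P)-\int f\cdot v\Big),\qquad v\in C_c^\infty(\omega;\R^3).
\]
A stress satisfies $\int\sigma:e+c\ge0$ on this cone exactly when it is $\tau$-stable and balances $f$. For any such stress, the inequality $\frac12\cQ(e)\ge\sigma:e-\frac12\cQ^*(\sigma)$ gives $m\ge-\frac12\int\cQ^*(\sigma)$. Lemma~\ref{lem:6.2} with $e_0=0$ provides one for which equality holds. It is unique because $\cQ^*$ is strictly convex.
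\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.3}]
Let $\ve=\ell^4$, and normalize a sequence $\phi=\phi_h$ by $\frac1h\int Q_3(\nabla\phi)=\ve^2$. Let $v$ be the mean of $\phi$ over the thickness. Korn's inequality on cells of size $h$ gives a skew-symmetric field $\mathsf A(x)$ with the properties of $R-I$ in Section~\ref{sec:4}. Put $G=G^\flat=(\nabla\phi-\mathsf A)/\ve$, $p_i=\mathsf Aa_i$ and $N_{ij}=\frac12p_i\cdot p_j$.

The relation \eqref{4.1} now holds with $e(v)=\gamma$. So $N$ is absent from \eqref{4.5}, \eqref{4.6}, \eqref{4.9} and \eqref{5.2}. The weight argument of Lemma~\ref{lem:4.1}, applied to $u_i^2$, gives $\|u\|+\|\p_iu_i\|\le C\ve$. It follows that $\|v\|_{H^{-1}}\le C\ve$ and $\|p\|\le C\ve h^{-2/3}=C\ve^{1/2}$. With these bounds the proofs of Lemmas~\ref{lem:4.2}, \ref{lem:5.1}, \ref{lem:5.2} and \ref{lem:5.4} apply as written. The term $T$ in Lemma~\ref{lem:5.2} does not occur, and Lemma~\ref{lem:5.3}, the only place where \eqref{3.1} was used in the regime (C), is not needed.

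Let $0<\lambda<\Lambda(\sigma)$. The linear version of \eqref{5.1} and Lemma~\ref{lem:5.4}, applied to $\lambda\sigma$ with $\Xi_h=0$, give
\[
1+\frac{2\lambda}\ve\int\sigma:N\ge-o(1).
\]
Also $\frac1h\int\Sigma_h:\nabla\phi^T\nabla\phi=2\int\sigma:N+o(\ve)$. Hence $\liminf h^{-4/3}\lambda(h)\ge\lambda$.

For the opposite inequality, use the construction of Lemma~\ref{lem:6.1} with $v=0$, $\tau=1$ and a single wrinkle $(A,k)$, say along the $x_1$-lines. Omit the terms $\mu(\mathcal P)$ and $\vartheta\otimes\vartheta$, and replace $\tilde n$ by its linearization $n-g^{ij}(n\cdot\p_iv_h)a_j$. The resulting displacement $\phi$ satisfies
\[
\frac1h\int Q_3(\nabla\phi)=\ell^8\big(q_1(A,k)+o(1)\big),\qquad
\frac1h\int\Sigma_h:\nabla\phi^T\nabla\phi=\ell^4\Big(\int\sigma^{22}A^2+o(1)\Big).
\]
Minimizing the quotient over $A$, $k$ and the two families gives $\limsup h^{-4/3}\lambda(h)\le\Lambda(\sigma)$. Finally, $\Lambda(\sigma)>0$ because $q_i(A,k)\ge c\|A\|^2$, and the criterion for finiteness is read off from \eqref{2.4}.
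\end{proof}

\end{document}
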